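\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gram}{Gram}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Weak $\eps$-nets of flats\\ and transversals of intersecting convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many $k$-dimensional flats are needed to meet every convex set that contains an $\eps$-fraction of a given finite subset of $\R^d$? Projecting to $\R^{d-k}$ and using a weak $\eps$-net gives about $\eps^{-(d-k)}$ flats. We show that, for fixed $d$ and $k\geq \sqrt d$, the optimal exponent of $1/\eps$ lies between $d/(40k)-1$ and $O((d/k)\log d)$. The upper bound comes from a Helly-type theorem: if every $j$ members of a finite family of convex sets in $\R^d$ intersect, then a flat of dimension at most $d+1-(d+1)^{1-1/j}$ meets a positive fraction of the family. This is within a logarithmic factor of the lower bound $\lfloor d/j\rfloor$. If the intersections survive a fixed shrinking of the sets, the optimal dimension is exactly $\lfloor d/j\rfloor$. The flats are produced by the conic Crofton formula, after an entropy inequality has supplied cones of large solid angle.
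\end{abstract}

\section{Statement of main results}

\subsection{Introduction}
A \emph{$k$-flat} is a $k$-dimensional affine subspace of $\R^d$. Let $P\subset\R^d$ be finite and let $0<\eps\leq 1$. A collection of $k$-flats is a \emph{weak $\eps$-net of $k$-flats} for $P$ if every convex set $K$ with $|K\cap P|\geq \eps|P|$ meets one of them. Let $w_k(d,\eps)$ be the least $N$ such that every finite $P\subset \R^d$ has such a net of size at most $N$. We study its rate of growth in fixed dimension,
\[
e(d,k):=\limsup_{\eps\downarrow 0}\frac{\log w_k(d,\eps)}{\log(1/\eps)}.
\]
All logarithms are natural.

The case $k=0$ is the classical weak $\eps$-net problem. Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{ABFK} proved that $w_0(d,\eps)$ is finite. Chazelle et al.~\cite{CEGGSW} proved $e(d,0)\leq d$, and Rubin~\cite{RubinNets} obtained $e(d,0)\leq d-\frac12$ for $d\geq4$. For lower bounds see~\cite{Mat,BMN,BBZ}. Nets of lines and flats were studied by Har-Peled and Jones~\cite{HJ}, who showed that for the volume measure on a cube the optimal size has order $\eps^{-(1-k/d)}$. For arbitrary point sets, the only upper bound known to us is obtained by projection: $e(d,k)\leq e(d-k,0)$. With the results just quoted, this lowers the exponent by $k$. We shall prove that, up to a logarithmic factor, the exponent is in fact divided by $k$.

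The main step concerns a second problem. Call a family of convex sets \emph{$j$-wise intersecting} if any $j$ or fewer of its members have a common point. Let $\kappa(d,j)$ be the least $k$ for which there is $\beta>0$ such that every finite $j$-wise intersecting family in $\R^d$ has a $k$-flat meeting a $\beta$-fraction of its members. Helly's theorem gives $\kappa(d,d+1)=0$. The question of which transversals remain when $j\leq d$ was raised by Mart\'{\i}nez-Sandoval, Rold\'an-Pensado and Rubin~\cite{MRR}; see also B\'ar\'any and Kalai~\cite{BK}. Helly's theorem in a $(j-1)$-dimensional projection gives $\kappa(d,j)\leq d-j+1$, and Rubin~\cite{RubinLines} proved that $\kappa(3,2)=1$. We shall determine $\kappa(d,j)$ for all $2\leq j\leq d$ up to a factor $O(\log d)$.

\subsection{Weak $\eps$-nets of flats}

\begin{thm}\label{thm:upper}
Let $1\leq k\leq d-1$, and let $j$ be the least integer with
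\begin{equation}\label{eq:j}
j\log\frac{d+1}{d-k}>\log(2d+2).
\end{equation}
Then $w_k(d,\eps)\leq C(d)\,\eps^{-j-1}\log(2/\eps)$ for all $0<\eps\leq1$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $1\leq k\leq d-1$. There is $c(d)>0$ such that, for all $0<\eps\leq 1$,
\[
w_k(d,\eps)\geq c(d)\,\eps^{\,1-d/(32k+8\sqrt d)}.
\]
\end{thm}

These theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Since $\log\frac{d+1}{d-k}\geq\frac{k+1}{d+1}$, they have the following consequence.

\begin{cor}\label{cor:nets}
For $\sqrt d\leq k\leq d-1$,
\[
\frac{d}{40k}-1\leq e(d,k)\leq \frac{d+1}{k+1}\log(2d+2)+2.
\]
\end{cor}

\begin{ex}
For $k=\lceil\sqrt d\,\rceil$ the exponent is $d^{1/2+o(1)}$, whereas the projection bound above is $(1-o(1))d$. For $k=\lceil d/100\rceil$ the exponent is $O(\log d)$, whereas the projection bound is linear in $d$.
\end{ex}

\subsection{Transversals of intersecting convex sets}
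We state the Helly-type theorem in a weighted, colourful and fractional form. Throughout, a \emph{random convex set} takes only finitely many values.

\begin{thm}\label{thm:helly}
Let $j\geq 2$, $0<\alpha\leq 1$ and $0\leq k\leq d-1$ satisfy
\begin{equation}\label{eq:cond}
d-k<\alpha^{1/j}(d+1)^{1-1/j}.
\end{equation}
There is $\beta=\beta(d,j,k,\alpha)>0$ with the following property. If $K_1,\ldots,K_j$ are independent random convex sets in $\R^d$ and
\[
\P[K_1\cap\ldots\cap K_j\neq\emptyset]\geq\alpha,
\]
then $\P[K_i\cap L\neq\emptyset]\geq\beta$ for some $i$ and some deterministic $k$-flat $L$.
\end{thm}

\begin{cor}\label{cor:kappa}
For $2\leq j\leq d$,
\[
\Big\lfloor\frac dj\Big\rfloor\leq\kappa(d,j)\leq\big\lfloor d+1-(d+1)^{1-1/j}\big\rfloor\leq\frac{(d+1)\log(d+1)}{j}.
\]
\end{cor}

\begin{ex}
We obtain $\kappa(1000,100)\leq 66$, whereas projection gives $901$. For pairwise intersecting sets, a flat of codimension about $\sqrt d$ always meets a positive fraction of the family.
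\end{ex}

Theorem~\ref{thm:helly} is proved in Section~\ref{sec:helly}. We lift the sets to cones in $\R^{d+1}$ and choose coordinates in which the direction of a common point of $K_1,\ldots,K_j$ is isotropic. The second moment matrix of this direction has entropy $\log(d+1)$, and conditioning on a suitable one of the $j$ sets removes only about a $j$-th of it. Many of the lifted sets therefore contain cones of small codimension whose solid angles are bounded below. By the conic Crofton formula, a random subspace meets a positive fraction of these cones.

Under a slightly stronger hypothesis the answer is exact. If $K$ is a convex body (compact, with non-empty interior) with centroid $b$, put $K^{(\eta)}:=b+(1-\eta)(K-b)$.

\begin{thm}\label{thm:robust}
Let $2\leq j\leq d$, $0<\alpha\leq1$ and $0<\eta<1$. There is $\beta=\beta(d,j,\alpha,\eta)>0$ with the following property. If $K_1,\ldots,K_j$ are independent random convex bodies in $\R^d$ and
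\[
\P[K_1^{(\eta)}\cap\ldots\cap K_j^{(\eta)}\neq\emptyset]\geq\alpha,
\]
then $\P[K_i\cap L\neq\emptyset]\geq\beta$ for some $i$ and some flat $L$ of dimension $\lfloor d/j\rfloor$. No smaller dimension suffices.
\end{thm}

Corollary~\ref{cor:kappa} and Theorem~\ref{thm:robust} are proved in Section~\ref{sec:robust}.

\begin{rem}
We do not know whether the logarithmic factors in Corollaries~\ref{cor:nets} and~\ref{cor:kappa} can be removed. Our upper bound gives no improvement for nets of points. Also, Corollary~\ref{cor:kappa} concerns a positive fraction of the family; it does not assert that boundedly many flats meet every member.
\end{rem}

\section{Proof of Theorem~\ref{thm:helly}}\label{sec:helly}
Put $n=d+1$ and $r=n-k$, so that $2\leq r\leq n$. We write $\Gram(u_1,\ldots,u_r)$ for the determinant of the matrix $(\langle u_a,u_b\rangle)_{a,b}$, and $\pos$ for the positive hull.

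\subsection{Cones and random subspaces}
Let $C\subset\R^n$ be a polyhedral cone that is not a linear subspace, and let $W$ be a uniformly distributed linear subspace of codimension $m$. The conic Crofton formula states that
\[
\P[C\cap W\neq\{0\}]=2\big(\upsilon_{m+1}(C)+\upsilon_{m+3}(C)+\ldots\big),
\]
where the $\upsilon_i$ are the conic intrinsic volumes. See~\cite[Section~6.5]{SW}, or~\cite[Section~2.1]{KZ} for the complementary event. If $\dim C=r$, then $\upsilon_i(C)=0$ for $i>r$, and $\upsilon_r(C)$ is the solid angle of $C$, that is, the fraction of the unit ball of its linear hull that lies in $C$. For $m=r-1$ the probability is thus twice the solid angle.

\begin{lem}\label{lem:crofton}
Suppose that a convex cone in $\R^n$ contains unit vectors $u_1,\ldots,u_r$ with $\Gram(u_1,\ldots,u_r)\geq\gamma>0$. Then a uniformly distributed linear subspace of dimension $k+1$ contains a non-zero vector of the cone with probability at least $2\sqrt\gamma/(r!\,\omega_r)$, where $\omega_r$ is the volume of the unit ball of $\R^r$.
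\end{lem}

\begin{proof}
The simplex $\conv(0,u_1,\ldots,u_r)$ lies in the unit ball and has $r$-dimensional volume at least $\sqrt\gamma/r!$. Hence $\pos(u_1,\ldots,u_r)$ has solid angle at least $\sqrt\gamma/(r!\,\omega_r)$. A subspace of dimension $k+1$ has codimension $r-1$.
\end{proof}

\subsection{Radial isotropic position}
The following normalisation is due, in different settings, to Tyler~\cite{Tyler}, Barthe~\cite{Barthe} and Forster~\cite{Forster}. We include a proof of the case we need.

\begin{lem}\label{lem:isotropic}
Let $Y$ be a random vector in $\R^n$ that lies in any given linear hyperplane with probability zero. There is an invertible matrix $T$ such that $u=TY/|TY|$ satisfies $\E[uu^\top]=I_n/n$.
\end{lem}

\begin{proof}
We may assume that $|Y|=1$. Consider the continuous function $\phi(M)=\E\log\langle MY,Y\rangle$ on positive definite matrices of determinant $1$. By compactness of the sphere there is $t\in(0,1)$ such that $\P[|\langle v,Y\rangle|<t]\leq\frac1{2n}$ for every unit vector $v$. If the largest eigenvalue of $M$ is $\lambda\geq t^{-2}$, then the smallest is at least $\lambda^{-(n-1)}$, and
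\[
\phi(M)\geq\Big(1-\frac1{2n}\Big)\log(\lambda t^2)-\frac{n-1}{2n}\log\lambda\geq\frac12\log\lambda+2\log t.
\]
So $\phi$ has a minimiser $M$. Put $T=M^{1/2}$. Differentiating $\phi(Te^{sA}T)$ at $s=0$ gives $\E\langle Au,u\rangle=0$ for every symmetric $A$ of trace zero. Therefore $\E[uu^\top]$ is a multiple of $I_n$, and its trace is $1$.
\end{proof}

\subsection{An entropy inequality}
For a positive semidefinite matrix $\Sigma$ of trace $1$, let $S(\Sigma)=-\tr(\Sigma\log\Sigma)$. Then $0\leq S(\Sigma)\leq\log\operatorname{rank}\Sigma$. We use the strong subadditivity theorem of Lieb and Ruskai~\cite{LR}: for such a matrix on a tensor product of three spaces $A,B,C$,
\begin{equation}\label{eq:ssa}
S(\Sigma_{ABC})+S(\Sigma_C)\leq S(\Sigma_{AC})+S(\Sigma_{BC}),
\end{equation}
where the subscripts list the factors that have not been traced out. Shannon entropy is denoted by $H$. The next lemma is a standard consequence of~\eqref{eq:ssa}, of the kind underlying Nayak's bound for quantum random access codes~\cite{Nayak}.

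\begin{lem}\label{lem:entropy}
Let $u$ be a random unit vector in $\R^n$ with $\E[uu^\top]=I_n/n$. Let $\xi_1,\ldots,\xi_j$ be random variables on the same probability space, each with finitely many values. Then
\[
\sum_{i=1}^j\E\, S\big(\E[uu^\top\mid\xi_i]\big)\geq(j-1)\log n-\Big(\sum_{i=1}^jH(\xi_i)-H(\xi_1,\ldots,\xi_j)\Big).
\]
\end{lem}

\begin{proof}
For $J\subset\{1,\ldots,j\}$ put $\xi_J=(\xi_i)_{i\in J}$ and
\[
h(J)=H(\xi_J)+\E\, S\big(\E[uu^\top\mid\xi_J]\big).
\]
Let $V_i$ have an orthonormal basis indexed by the values of $\xi_i$. On $V_1\otimes\ldots\otimes V_j\otimes\R^n$ consider the block diagonal matrix whose block at $(a_1,\ldots,a_j)$ is $\E[uu^\top;\ \xi_1=a_1,\ldots,\xi_j=a_j]$. Tracing out the $V_i$ with $i\notin J$ leaves a matrix of entropy $h(J)$. By~\eqref{eq:ssa}, $h(J\cup J')+h(\emptyset)\leq h(J)+h(J')$ for disjoint $J,J'$. Induction gives
\[
h(\{1,\ldots,j\})+(j-1)h(\emptyset)\leq\sum_{i=1}^jh(\{i\}).
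\]
It remains to note that $h(\emptyset)=\log n$ and $h(\{1,\ldots,j\})\geq H(\xi_1,\ldots,\xi_j)$.
\end{proof}

\subsection{Construction of the flat}

\noindent\textit{Step 1: A random common point.}
Let $\xi=(\xi_1,\ldots,\xi_j)$ have the law of $(K_1,\ldots,K_j)$ conditioned on non-empty intersection. The relative entropy of this law with respect to the product law of $(K_1,\ldots,K_j)$ is at most $\log(1/\alpha)$. Among product measures, the product of the marginals minimises the relative entropy. Hence
\begin{equation}\label{eq:tc}
\sum_{i=1}^jH(\xi_i)-H(\xi)\leq\log(1/\alpha).
\end{equation}
For each of the finitely many values of $\xi$, fix a point $z(\xi)\in\xi_1\cap\ldots\cap\xi_j$. For a convex set $K$, let $K'\subset K$ be the convex hull of those fixed points that lie in $K$. This set is compact.

Fix $\tau\in(0,1)$, and let $U$ be uniform in the unit ball $B^d$ and independent of $\xi$. Lemma~\ref{lem:isotropic} applies to $Y=(z(\xi)+\tau U,1)\in\R^n$. Let $T$ and $u$ be as in that lemma, and put
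\[
\widehat K:=T\pos\big((K'+\tau B^d)\times\{1\}\big).
\]
Then $u\in\widehat{\xi_i}$ for every $i$.

\medskip
\noindent\textit{Step 2: Many cones have large solid angle.}
Let $R=\alpha^{1/j}n^{1-1/j}$ and $g=\log R-\log(r-1)$. By~\eqref{eq:cond}, $g>0$. By Lemma~\ref{lem:entropy} and~\eqref{eq:tc}, there is $i$ such that $\Sigma=\E[uu^\top\mid\xi_i]$ satisfies $\E S(\Sigma)\geq\log R$. Call a value of $\xi_i$ \emph{good} if the corresponding matrix satisfies
\begin{equation}\label{eq:good}
S(\Sigma)\geq\log(r-1)+g/2.
\end{equation}
Since $S(\Sigma)\leq\log n$, the value of $\xi_i$ is good with probability at least $g/(2\log n)$.

Let $\sigma_r(\Sigma)$ be the $r$-th elementary symmetric function of the eigenvalues of $\Sigma$. The positive semidefinite matrices of trace $1$ satisfying~\eqref{eq:good} form a compact set, and all of them have rank at least $r$. So $r!\,\sigma_r(\Sigma)\geq\gamma$ on this set, for some $\gamma=\gamma(d,j,k,\alpha)>0$.

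Let $K$ be a good value, and let $u_1,\ldots,u_r$ be independent, each with the conditional law of $u$ given $\xi_i=K$. The Cauchy--Binet formula and expansion of the squared minors give
\[
\E\Gram(u_1,\ldots,u_r)=r!\,\sigma_r(\Sigma)\geq\gamma.
\]
Thus $\widehat K$ satisfies the hypothesis of Lemma~\ref{lem:crofton}.

\medskip
\noindent\textit{Step 3: Choice of the flat.}
By Lemma~\ref{lem:crofton} and Fubini's theorem, there is a deterministic subspace $W$ of dimension $k+1$ such that
\[
\P\big[\widehat{\xi_i}\cap W\neq\{0\}\big]\geq\beta':=\frac{g\sqrt\gamma}{r!\,\omega_r\log n}.
\]
In particular, $T^{-1}W$ contains a vector with positive last coordinate, so $L_\tau=\{x\in\R^d:(x,1)\in T^{-1}W\}$ is a $k$-flat. It meets $\xi_i'+\tau B^d$ with probability at least $\beta'$.

The number $\beta'$ does not depend on $\tau$. Let $\tau\downarrow0$ along a sequence on which both $i$ and the set of values $K$ of $\xi_i$ with $L_\tau\cap(K'+\tau B^d)\neq\emptyset$ are constant. The flats $L_\tau$ meet a fixed bounded set, so a subsequence converges to a $k$-flat $L$. This flat meets each of the corresponding compact sets $K'$. Finally,
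\[
\P[K_i\cap L\neq\emptyset]\geq\alpha\,\P[\xi_i\cap L\neq\emptyset]\geq\alpha\beta'.
\]
This proves the theorem with $\beta=\alpha\beta'$. \hfill$\Box$

\section{Proofs of Corollary~\ref{cor:kappa} and Theorem~\ref{thm:robust}}\label{sec:robust}
As before, $n=d+1$.

\subsection{Proof of Corollary~\ref{cor:kappa}}\label{sub:generic}
For the upper bound, apply Theorem~\ref{thm:helly} to independent uniformly chosen members of the family, with $\alpha=1$ and $k=\lfloor n-n^{1-1/j}\rfloor$. The last inequality of the corollary follows from $1-e^{-x}\leq x$.

For the lower bound put $q=\lfloor d/j\rfloor$. Let $G_1,G_2,\ldots$ be independent standard Gaussian $q\times n$ matrices, and let $F_i=\{x\in\R^d:G_i(x,1)=0\}$. Since $jq\leq d$, these flats are almost surely $j$-wise intersecting.

Represent a $(q-1)$-flat $L$ by an $n\times q$ matrix $X$ whose columns form a basis of the linear hull of $L\times\{1\}$. If $L$ meets $F_i$, then $\det(G_iX)=0$, and for fixed $X$ this is a non-trivial polynomial equation in $G_i$. The tuples $(X,G_1,\ldots,G_N)$ satisfying all $N$ equations therefore form a semialgebraic set of dimension at most $nq+N(nq-1)$. For $N=nq+1$ this is less than $Nnq$, so the projection of this set to $(G_1,\ldots,G_N)$ has measure zero. Almost surely, no $(q-1)$-flat meets more than $nq$ of the $F_i$. Taking arbitrarily many $F_i$ proves $\kappa(d,j)\geq q$. \hfill$\Box$

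\subsection{Proof of Theorem~\ref{thm:robust}}
We use the classical fact that a compact convex set $K$ of dimension at most $\ell$, where $\ell\geq1$, with centroid $b$ satisfies
\begin{equation}\label{eq:centroid}
b-(x-b)/\ell\in K\qquad\text{for all }x\in K.
\end{equation}
Let $K$ be a convex body in $\R^d$. By~\eqref{eq:centroid} and John's theorem for $(K-b)\cap(b-K)$, there is an ellipsoid $E=\{x:\langle Qx,x\rangle\leq1\}$ with $b+E\subset K\subset b+d^{3/2}E$. Hence
\begin{equation}\label{eq:ellipsoid}
K-K\subset 2d^{3/2}E,\qquad z+\eta E\subset K\quad\text{for all }z\in K^{(\eta)}.
\end{equation}
Fix such a matrix $Q$ for every body that occurs, and write $Q_i$ for the matrix of $K_i$. Put $M=Q_1+\ldots+Q_j$ and $k=\lfloor d/j\rfloor$.

We have $\sum_i\tr(M^{-1}Q_i)=d$. So there is an index $i$ for which, with probability at least $\alpha/j$,
\begin{equation}\label{eq:event}
K_1^{(\eta)}\cap\ldots\cap K_j^{(\eta)}\neq\emptyset\quad\text{and}\quad\tr(M^{-1}Q_i)\leq d/j.
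\end{equation}
By independence we may fix the bodies $K_l$, $l\neq i$, so that~\eqref{eq:event} holds with probability at least $\alpha/j$ over $K_i$ alone. After an affine change of coordinates depending only on the fixed bodies, they all contain $0$ and $\sum_{l\neq i}Q_l=I_d$.

Suppose that~\eqref{eq:event} holds, and let $z$ be a point of the intersection. By~\eqref{eq:ellipsoid},
\[
|z|^2=\sum_{l\neq i}\langle Q_lz,z\rangle\leq4d^3j.
\]
The $(k+1)$-st largest eigenvalue of $M^{-1}Q_i=(I_d+Q_i)^{-1}Q_i$ is at most $\lambda:=d/(j(k+1))<1$. Thus $Q_i$ has orthonormal eigenvectors $v_1,\ldots,v_{d-k}$ with eigenvalues at most $\lambda/(1-\lambda)$. By~\eqref{eq:ellipsoid}, $K_i$ contains $z$ and all points $z+tv_a$, where $t=\eta\sqrt{(1-\lambda)/\lambda}$.

The $n-k$ vectors $(z,1),(z+tv_1,1),\ldots,(z+tv_{d-k},1)$ have Gram determinant at least $t^{2(d-k)}$, and their lengths are bounded in terms of $d$ and $j$. So $\pos(K_i\times\{1\})$ satisfies the hypothesis of Lemma~\ref{lem:crofton} with $\gamma=\gamma(d,j,\eta)>0$. That lemma and Fubini's theorem give the required $k$-flat, as in Step~3 above.

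To prove optimality, take any finite number of the flats $F_i$ from Section~\ref{sub:generic}, and choose a common point for each $j$-tuple. Let $D_i$ be a ball in $F_i$ so large that, after shrinking by the factor $1-\eta$ about its centre, it still contains all chosen points of $F_i$. Then the shrunken bodies $(D_i+\tau B^d)^{(\eta)}$ are $j$-wise intersecting. By compactness, for sufficiently small $\tau>0$ no $(k-1)$-flat meets more than $nk$ of the bodies $D_i+\tau B^d$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
Let $\mu$ be the uniform probability measure on $P$. Condition~\eqref{eq:j} forces $j\geq2$, and it is equivalent to~\eqref{eq:cond} with $\alpha=1/2$. Let $\beta$ be the corresponding constant from Theorem~\ref{thm:helly}.

\subsection{A random flat through deep points}
For $A\subset P$ and $\delta>0$ define
\[
D_\delta(A)=\{x\in\R^d:\ \mu(A\cap G)\geq\delta\text{ for every closed half-space }G\ni x\}.
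\]
This set is an intersection of half-spaces, so it is convex, and it increases with $A$. By the centrepoint theorem, it is non-empty whenever $\mu(A)\geq(d+1)\delta$.

\begin{lem}\label{lem:deep}
Let $0<a\leq1$ and $\delta=a^j/(4(d+1))$. There is a random $k$-flat $L$ such that
\[
\P[L\cap D_\delta(A)\neq\emptyset]\geq\beta a/2\qquad\text{for every }A\subset P\text{ with }\mu(A)\geq a.
\]
\end{lem}

\begin{proof}
There are finitely many sets $A$, so the flats have finitely many intersection patterns with the sets $D_\delta(A)$. By the minimax theorem for finite games, it suffices to show the following: for every random set $A\subset P$ with $\mu(A)\geq a$ almost surely, some deterministic $k$-flat meets $D_\delta(A)$ with probability at least $\beta a/2$.

We use dependent random choice; see~\cite{FS}. Let $A_1,\ldots,A_j$ be independent copies of $A$, with intersection $B$. For $y\in P$ put
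\[
p(y)=\P[y\in A],\qquad b(y)=\P[y\in B,\ \mu(B)<a^j/4].
\]
Jensen's inequality gives $\int p^j\,d\mu\geq a^j$, and Fubini's theorem gives $\int b\,d\mu\leq a^j/4$. So some $y$ satisfies $p(y)^j-2b(y)\geq a^j/2$. In particular, $p(y)\geq a/2$ and $b(y)\leq p(y)^j/2$.

Condition each $A_i$ on containing $y$. The $A_i$ remain independent and identically distributed, and now $\mu(B)\geq a^j/4=(d+1)\delta$ with probability at least $1/2$. On this event,
\[
\emptyset\neq D_\delta(B)\subset D_\delta(A_1)\cap\ldots\cap D_\delta(A_j).
\]
Theorem~\ref{thm:helly} gives a $k$-flat that meets $D_\delta(A)$ with conditional probability at least $\beta$. The unconditional probability is at least $\beta p(y)\geq\beta a/2$.
\end{proof}

\subsection{Construction of the net}
There are too many sets $A$ for a union bound. We show that it suffices to treat those obtained by deleting a few half-spaces from a short list. Lists of this kind were used for weak nets by Moran and Yehudayoff~\cite{MY}. Put
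\[
a=\eps/2,\qquad\delta=\frac{a^j}{4(d+1)},\qquad s=\lceil2/\delta\rceil,\qquad\eta=\eps\delta/6.
\]
Then $\eta\leq\delta/2$ and $s\eta\leq\eps/2$. Closed half-spaces have VC-dimension $d+1$. By Haussler's packing theorem~\cite{Haussler}, there is a family $\cH$ of at most $C(d)\eta^{-(d+1)}$ closed half-spaces such that every closed half-space $G$ satisfies $\mu(G\,\triangle\,G')\leq\eta$ for some $G'\in\cH$.

Let $\cC$ consist of those sets $P\setminus(G_1\cup\ldots\cup G_i)$, with $0\leq i\leq s$ and $G_1,\ldots,G_i\in\cH$, whose measure is at least $a$. Then $|\cC|\leq(|\cH|+1)^s$. Take
\[
N=\Big\lceil\frac{2(1+\log|\cC|)}{\beta a}\Big\rceil=O_d\big(\eps^{-j-1}\log(2/\eps)\big)
\]
independent copies of the flat from Lemma~\ref{lem:deep}. The probability that all of them miss $D_\delta(A)$ for some $A\in\cC$ is at most $|\cC|e^{-N\beta a/2}<1$. Fix $N$ flats for which this does not happen.

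We claim that they form a weak $\eps$-net. Suppose that they all miss a convex set $K$ with $\mu(K)\geq\eps$. Replacing $K$ by $\conv(K\cap P)$, we may assume that $K$ is compact. Starting with $A_0=P$, we construct sets $A_i$, $0\leq i\leq s$, each obtained from $P$ by deleting $i$ members of $\cH$, such that
\begin{equation}\label{eq:process}
\mu(A_i\cap K)\geq\eps-i\eta,\qquad\mu(A_i)\leq1-i\delta/2.
\end{equation}

Suppose that $A_i$ has been constructed and $i<s$. By the first inequality, $A_i\in\cC$. So one of our flats, say $L$, meets $D_\delta(A_i)$. Since $K$ is compact and disjoint from $L$, there is a closed half-space $G\supset L$ disjoint from $K$. As $G$ contains a point of $D_\delta(A_i)$, we have $\mu(A_i\cap G)\geq\delta$. Choose $G'\in\cH$ with $\mu(G\,\triangle\,G')\leq\eta$, and put $A_{i+1}=A_i\setminus G'$. This removes mass at least $\delta-\eta\geq\delta/2$ from $A_i$, and at most $\eta$ from $A_i\cap K$. Hence~\eqref{eq:process} holds for $i+1$.

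For $i=s$, \eqref{eq:process} gives $\eps/2\leq\mu(A_s)\leq0$, a contradiction. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
In this section $C,c_1,c_2$ are positive constants depending only on $d$, and $C$ may change from line to line.

\medskip
\noindent\textit{Step 1: The measure.}
Let $m\geq 2$ be the largest integer with $m(m+1)/2-1\leq d$. By maximality, $2d\leq m^2+3m-2\leq2m^2$, so $m\geq\sqrt d$. Put
\[
q=\lceil8k/m\rceil+1,\qquad\rho=\lceil m/2\rceil.
\]
Then
\begin{equation}\label{eq:parameters}
\frac m{4q}\geq\frac{m^2}{32k+8m}\geq\frac d{32k+8\sqrt d},\qquad\frac{q\rho}2-2k\geq\frac m4.
\end{equation}
If $q\geq m/4$, the theorem follows from $w_k(d,\eps)\geq1$. So assume that $q<m/4$. Then $\rho\geq2$ and $q+\rho\leq m$.

Identify the symmetric $m\times m$ matrices of trace $1$ with an affine subspace of $\R^d$, and write $\|\cdot\|$ for the Frobenius norm. Let $\cS$ be the compact convex set of positive semidefinite matrices in this subspace. Let $\mu$ be the law of $yy^\top\in\cS$, where $y$ is uniform on the unit sphere of $\R^m$.

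Write $\Pi_F$ for the orthogonal projection onto a subspace $F\subset\R^m$. If $1\leq\dim F=\ell<m$, then $\tr(\Pi_Fyy^\top)=|\Pi_Fy|^2$ has the beta distribution with parameters $\ell/2$ and $(m-\ell)/2$. Therefore
\begin{equation}\label{eq:beta}
c_1t^{\ell/2}\leq\mu\{x:\tr(\Pi_Fx)\leq t\}\leq Ct^{\ell/2},\qquad0<t\leq1.
\end{equation}
Let $\theta>0$ be small. For a $q$-dimensional subspace $F$ put
\[
K_F=\{x\in\cS:\tr(\Pi_Fx)\leq\theta^2\},
\]
so that $\mu(K_F)\geq c_1\theta^q$. Let $L_1,\ldots,L_N$ be arbitrary $k$-flats in $\R^d$, where $N=\lfloor c_2\theta^{q-m/4}\rfloor$ and $c_2$ is sufficiently small. We shall find a large convex subset of some $K_F$ that misses all of them.

\medskip
\noindent\textit{Step 2: Avoiding matrices of high rank.}
Call $x\in\cS$ \emph{thick} if its $\rho$-th largest eigenvalue is at least $\theta$. Let $F$ be a uniformly distributed $q$-dimensional subspace. For every fixed $\rho$-dimensional subspace $E$,
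\begin{equation}\label{eq:tube}
\P[\|\Pi_E\Pi_F\|\leq t]\leq Ct^{q\rho},\qquad t>0.
\end{equation}
Indeed, for $t<1/2$ the event implies that $F$ is within distance $Ct$ of the $q$-dimensional subspace $\Pi_{E^\perp}F$. The $q$-dimensional subspaces of $E^\perp$ form a compact smooth submanifold of the Grassmannian, of codimension $q(m-q)-q(m-\rho-q)=q\rho$. This gives~\eqref{eq:tube}, and by rotation invariance the constant does not depend on $E$.

Fix $i$, and take a maximal $\theta^2$-separated subset of the thick points of $L_i\cap\cS$. It lies in a set of dimension at most $k$ and diameter at most $2$, so it has at most $C\theta^{-2k}$ elements. If $K_F$ contains a thick point of $L_i$, then some element $x$ of this subset satisfies $\tr(\Pi_Fx)\leq C\theta^2$. Let $E$ be spanned by eigenvectors for the $\rho$ largest eigenvalues of $x$. Then $x\succeq\theta\Pi_E$, and so
\[
\|\Pi_E\Pi_F\|^2=\tr(\Pi_F\Pi_E)\leq C\theta.
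\]
By~\eqref{eq:tube}, \eqref{eq:parameters} and the union bound, the probability that $K_F$ contains a thick point of some $L_i$ is at most
\[
CN\theta^{q\rho/2-2k}\leq CN\theta^{m/4}\leq Cc_2\theta^q<1.
\]
Fix $F$ such that no set $L_i\cap K_F$ contains a thick point.

\medskip
\noindent\textit{Step 3: Cutting off matrices of low rank.}
Suppose that $L_i\cap K_F$ is non-empty, and let $b_i$ be its centroid. All points of this convex set are positive semidefinite. Hence~\eqref{eq:centroid}, with $\ell=k$, gives
\[
x\preceq(k+1)b_i\qquad\text{for all }x\in L_i\cap K_F.
\]
Since $b_i$ is not thick, there is a subspace $W_i$ of dimension $m-\rho+1$ with $\tr(\Pi_{W_i}b_i)<m\theta$. Thus the whole of $L_i\cap K_F$ lies in the open half-space
\[
G_i=\{x:\tr(\Pi_{W_i}x)<(k+1)m\theta\}.
\]
As $m/2<\dim W_i<m$, \eqref{eq:beta} gives $\mu(G_i)\leq C\theta^{m/4}$. Delete all these half-spaces from $K_F$. The remaining convex set $K$ misses $L_1,\ldots,L_N$, and for sufficiently small $c_2$,
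\[
\mu(K)\geq c_1\theta^q-CN\theta^{m/4}\geq c_1\theta^q/2.
\]

\medskip
\noindent\textit{Step 4: Passing to a finite set.}
The set $K$ is an intersection of $\cS$ with at most $N+1$ half-spaces. The class of all such sets has finite VC-dimension. By the Vapnik--Chervonenkis uniform law of large numbers, there is a finite set $P\subset\cS$ whose uniform measure differs from $\mu$ by at most $\eps:=c_1\theta^q/4$ on every set in this class. The set $P$ does not depend on the flats, and $|K\cap P|\geq\eps|P|$. Consequently,
\[
w_k(d,\eps)\geq N+1\geq c_2\theta^{q-m/4}=c_2\,(4\eps/c_1)^{1-m/(4q)}.
\]
By~\eqref{eq:parameters}, this proves the theorem for all sufficiently small $\eps$. For the remaining $\eps$ it follows from $w_k(d,\eps)\geq1$ after decreasing $c(d)$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ABFK} N.~Alon, I.~B\'ar\'any, Z.~F\"uredi and D.~J.~Kleitman. Point selections and weak $\eps$-nets for convex hulls. \emph{Combin. Probab. Comput.} 1 (1992).

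\bibitem{BK} I.~B\'ar\'any and G.~Kalai. Helly-type problems. \emph{Bull. Amer. Math. Soc.} 59 (2022).

\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134 (1998).

\bibitem{BBZ} S.~Bhore, R.~Browne and D.~W.~Zheng. Strong lower bounds for weak epsilon-nets. arXiv:2610.40982 (2026).

\bibitem{BMN} B.~Bukh, J.~Matou\v{s}ek and G.~Nivasch. Lower bounds for weak epsilon-nets and stair-convexity. \emph{Israel J. Math.} 182 (2011).

\bibitem{CEGGSW} B.~Chazelle, H.~Edelsbrunner, M.~Grigni, L.~Guibas, M.~Sharir and E.~Welzl. Improved bounds on weak $\eps$-nets for convex sets. \emph{Discrete Comput. Geom.} 13 (1995).

\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65 (2002).

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38 (2011).

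\bibitem{HJ} S.~Har-Peled and M.~Jones. A note on stabbing convex bodies with points, lines, and flats. \emph{Discrete Comput. Geom.} 69 (2023).

\bibitem{Haussler} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69 (1995).

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets. Absorption probabilities for Gaussian polytopes and regular spherical simplices. \emph{Adv. Appl. Probab.} 52 (2020).

\bibitem{LR} E.~H.~Lieb and M.~B.~Ruskai. Proof of the strong subadditivity of quantum-mechanical entropy. \emph{J. Math. Phys.} 14 (1973).

\bibitem{MRR} L.~Mart\'{\i}nez-Sandoval, E.~Rold\'an-Pensado and N.~Rubin. Further consequences of the colorful Helly hypothesis. \emph{Discrete Comput. Geom.} 63 (2020).

\bibitem{Mat} J.~Matou\v{s}ek. A lower bound for weak $\eps$-nets in high dimension. \emph{Discrete Comput. Geom.} 28 (2002).

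\bibitem{MY} S.~Moran and A.~Yehudayoff. On weak $\eps$-nets and the Radon number. \emph{Discrete Comput. Geom.} 64 (2020).

\bibitem{Nayak} A.~Nayak. Optimal lower bounds for quantum automata and random access codes. \emph{Proc. FOCS} (1999).

\bibitem{RubinNets} N.~Rubin. Stronger bounds for weak epsilon-nets in higher dimensions. \emph{Proc. STOC} (2021).

\bibitem{RubinLines} N.~Rubin. On lines crossing pairwise intersecting convex sets in three dimensions. \emph{Proc. SODA} (2026).

\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{Tyler} D.~E.~Tyler. A distribution-free $M$-estimator of multivariate scatter. \emph{Ann. Statist.} 15 (1987).

\end{thebibliography}

\end{document}
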